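# Eigenvalues decide the stability of generic quasi-linear hyperbolic systems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper asks when an eigenvalue condition governs the nonlinear stability of a stationary solution of a hyperbolic system in several space dimensions. The stationary solution need not be close to a constant, and no sign or symmetry is required of the lower order terms.

On the torus $\mathbb T^d$, $d\ge2$, we study

$$\mathcal A_0(x,u)u_t=\sum_{j=1}^d\mathcal A_j(x,u)\partial_ju+F(x,u),\qquad u(x,0)=f(x)\in\mathbb R^n. \tag{1.1}$$

All coefficients are real and smooth, the $\mathcal A_j$ are symmetric, and $\mathcal A_0$ is positive definite. Given any smooth stationary solution, we subtract it and change the unknown linearly, so that $F(x,0)=0$ and $\mathcal A_0(x,0)=I$. The linearized operator is

$$L=\sum_{j=1}^dA_j(x)\partial_j+B(x),\qquad A_j=\mathcal A_j(x,0),\quad B=F_u(x,0).$$

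On its maximal domain in $L^2(\mathbb T^d;\mathbb C^n)$ it is the sum of a skew-adjoint operator and a bounded one. We write $\|\cdot\|$ and $\|\cdot\|_m$ for the norms of $L^2$ and $H^m$, and put $A(x,\xi)=\sum A_j(x)\xi_j$. Let $q_x(\xi)$ be the product of the distinct irreducible factors of $\det(I-A(x,\xi))$, normalized by $q_x(0)=1$.

**Assumption 1.1.** *The rank of $A(x,\xi)$ is positive and the same for all $x$ and all real $\xi\ne0$.*

**Assumption 1.2.** *The degree of $q_x$ does not depend on $x$. For real $k\ne0$, the polynomials $q_x(\xi)$ and $q_x(\xi+k)$ have no common factor.*

Given Assumption 1.1, Assumption 1.2 holds if the eigenvalues of $A(x,\xi)$ have constant multiplicities. It also holds if $\det(I-A(x,\xi))$ is irreducible for each $x$, in which case eigenvalues may cross. The principal parts of acoustics, isotropic elasticity and Maxwell's equations in isotropic inhomogeneous media are thus included. Both assumptions concern only the state $u=0$.

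**Definition 1.1.** *Let $s(B)$ be the supremum of $\operatorname{Re}\lambda$ over the spectrum of $L$. The **eigenvalue condition** is $s(B)<0$. It holds **robustly with gap** $\delta>0$ if, for some $k$ and some $\varepsilon>0$, we have $s(B+V)\le-\delta$ for all smooth real matrix functions $V(x)$ with $\|V\|_{C^k}\le\varepsilon$.*

**Definition 1.2.** *The system (1.1) is **stable with rate** $\delta>0$ if there are $m,C$ such that, for smooth $f$ with $\|f\|_m$ sufficiently small, the solution is smooth for all $t\ge0$ and*
$$\|u(t)\|_{C^1}\le Ce^{-\delta t}\|f\|_m .$$

Section 2 treats frozen coefficients. In Section 3 we show that the high frequency resolvent connects any two points of the torus in a bounded number of steps, each of at least polynomial size. Section 4 uses this to turn a large resolvent into an eigenvalue by a $C^k$-small change of $B$. Section 5 handles the nonlinear equations and completes the proof of the following result.

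**Main theorem.** *Fix $A_1,\dots,A_d$ satisfying Assumptions 1.1 and 1.2.*

*(a) If (1.1) is stable with rate $\delta$, then $s(B)\le-\delta$.*

*(b) If the eigenvalue condition holds robustly with gap $\delta$, then (1.1) is stable with every rate less than $\delta$.*

*(c) There is an open dense set $\mathcal O\subset C^\infty(\mathbb T^d;\mathbb R^{n\times n})$ such that, for $B\in\mathcal O$ and arbitrary nonlinear terms, (1.1) is stable if and only if the eigenvalue condition holds.*

The Appendix shows that $\mathcal O$ cannot in general be the whole space, and that (b) can fail when the rank varies.

Kreiss, Ortiz and Reula [1] derived nonlinear stability from an eigenvalue condition for small perturbations of constant coefficient systems, by constructing a norm in which the problem contracts. Later work in this direction treats Riemann shocks in one dimension [2] and constant states in the whole space [3]. Our theorem complements [1], which allows time dependent perturbations and does not require constant rank.

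For large variable coefficients in several dimensions, known criteria add a resolvent bound [4, 5] or a condition along rays [6] to the spectral information. Renardy [7] showed that the spectrum alone can fail to determine growth. The closest earlier result is his theorem [8] that it does so after a generic *bounded operator* is added to the generator. That perturbed problem is in general no longer a differential equation. We perturb only a coefficient, in the $C^\infty$ topology. The difficulty is that multiplication operators detect the Green's function only through its products around closed loops. Sjöstrand's work on random multiplicative perturbations [9] meets the same difficulty and assumes that the operator equals its transpose. Theorem 3.1 lets us dispense with such a symmetry. For finite matrices, the relation between products around cycles and structured distance to singularity is studied in [10].

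## 2. Systems with frozen coefficients

Fix $y\in\mathbb T^d$ and write $A(\xi)=A(y,\xi)$, $q=q_y$ and $e=\deg q$. All constants are uniform in $y$.

The unit sphere is connected and $A(-\xi)=-A(\xi)$, so $A(\xi)$ has as many positive as negative eigenvalues. Their moduli are comparable to $|\xi|$. Up to sign, their product is the top degree part of $\det(I-A(\xi))$. Hence the top degree part of a factor of $q$ has no real zero $\xi\neq0$. In particular, no nonconstant factor is invariant under a nonzero real translation. For a unit vector $\omega$, the polynomial $\rho\mapsto q(\rho\omega)$ has degree $e$, and its zeros are the reciprocals of the nonzero eigenvalues of $A(\omega)$.

The polynomial $q_y$ is continuous in $y$. Indeed, its coefficients are bounded. Any limit of $q_{y_\nu}$, $y_\nu\to y$, has degree at most $e$, equals $1$ at the origin, and vanishes on the complex zero set of $q_y$. It therefore equals $q_y$.

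If $g$ is coprime to $q$, their common zero set has complex dimension at most $d-2$ and avoids the origin. Consequently,

$$q(\rho\omega)\text{ and }g(\rho\omega)\text{ have no common zero }\rho,\text{ for almost every }\omega. \tag{2.1}$$

Since $q$ is square-free and $q(0)=1$, this applies to $g=\xi\cdot\nabla q$. Thus $e$ is the largest number of distinct nonzero eigenvalues of $A(\omega)$, and it is attained for almost every $\omega$.

We can now justify the remark after Assumption 1.2. The irreducible case is immediate. With constant multiplicities, $e$ is constant and the real zero set of $q$ consists of disjoint nested ovals. Each irreducible factor vanishes on a nonempty union of them. The outermost ovals of two different factors enclose different volumes, so neither factor is a translate of the other.

For $0<w\le\tau/2$, let $\Pi_w$ be the Fourier multiplier on $L^2(\mathbb R^d)$ with symbol $1_{[-w,w]}(A(\xi)-\tau)$, and let $S_w$ be the support of this symbol. Polar coordinates give $|S_w|\asymp w\tau^{d-1}$. Hence the Hilbert–Schmidt norm satisfies

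$$\|\Pi_w1_E\|_{HS}^2\asymp w\tau^{d-1}|E|. \tag{2.2}$$

**Lemma 2.1.** *There is $\theta\in(0,1]$ such that $|S_w\cap(S_w-k)|\le Cw\tau^{d-1}(w/|k|)^\theta$ for all $k\neq0$.*

*Proof.* By scaling take $\tau=1$. We need only consider $k=sv$, with $|v|=1$ and $s$ bounded. Put

$$g(\xi)=\frac{q(\xi+sv)-q(\xi)}s\quad(s>0),\qquad g=v\cdot\nabla q\quad(s=0).$$

Then $g$ is coprime to $q$. For $s>0$ this is Assumption 1.2. For $s=0$, a common irreducible factor would be independent of the direction $v$.

Let $\mathcal R(\omega)$ be the resultant in $\rho$ of $q(\rho\omega)$ and $g(\rho\omega)$, with formal degrees $e$ and $e-1$. It is a homogeneous polynomial, nonzero by (2.1), and it depends continuously on $(y,s,v)$ in a compact set. The Remez inequality [11] gives, uniformly,

$$|\{\omega\in S^{d-1}:|\mathcal R(\omega)|\le\epsilon\}|\le C\epsilon^\theta .$$

Suppose that $\rho\omega$ and $\rho\omega+k$ lie in $S_w$. There is $\rho_0=\rho+O(w)$ with $q(\rho_0\omega)=0$, and $q(\rho_0\omega+k)=O(w)$. Thus $g(\rho_0\omega)=O(w/s)$. The product formula for the resultant gives $\mathcal R(\omega)=O(w/s)$. Integration in polar coordinates finishes the proof. ∎

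The next lemma is in the spirit of velocity averaging [12]. It says that few waves can concentrate on a set with holes on a fine scale.

**Lemma 2.2.** *Let $E\subset\mathbb R^d$ be bounded and fill at most a fraction $1-\alpha$ of every ball of radius $r$. There is a closed subspace of $L^2(\mathbb R^d)$, of codimension at most $C\alpha^{-2}(wr)^\theta w\tau^{d-1}|E|$, on which*

$$\tfrac\alpha4\|u\|\le\|1_{E^c}u\|+\|(1-\Pi_w)u\|.$$

*Proof.* Write $1_E=\bar h+h$, where $\bar h\le1-\alpha$ is the average of $1_E$ over balls of radius $r$. Then $|\hat h(k)|\le C\min(1,r|k|)\,|\hat1_E(k)|$. By Lemma 2.1,

$$\|\Pi_wh\Pi_w\|_{HS}^2\le C\int|\hat h(k)|^2\,|S_w\cap(S_w-k)|\,dk\le C(wr)^\theta w\tau^{d-1}|E|.$$

Take the orthogonal complement of the eigenvectors of $\Pi_wh\Pi_w$ with eigenvalues above $\alpha/2$. It has the stated codimension. On it $\|1_E\Pi_wu\|^2\le(1-\alpha/2)\|u\|^2$, and the triangle inequality gives the claim. ∎

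**Lemma 2.3.** *For each $y$ there are $\xi_0$ and a smooth eigenvalue $\mu(x,\xi)$ of $A(x,\xi)$, of constant multiplicity near $(y,\xi_0)$, such that $\mu(y,\xi_0)=1$ and the surface $\mu(y,\cdot)=1$ has nonzero Gaussian curvature at $\xi_0$.*

*Proof.* Near a point $(y,\omega)$ with $e$ distinct nonzero eigenvalues, no eigenvalue can split. Choose a positive one. If the curvature vanished on an open piece of its level surface, that piece would contain a straight segment [13]. Then $q$ would vanish on a real line, whereas its real zero set is compact. ∎

## 3. Linear systems with variable coefficients

In this section

$$P=i\tau-\sum A_j(x)\partial_j+b(x),$$

where $\tau$ is large and the complex matrix $b$ ranges over a fixed bounded subset of $C^\infty$. The operator $-P^*$ has the same form, and we enlarge the bounded set to include it.

Divide $\mathbb T^d$ into equal cubes, called *cells*, with side between $\tau^{-2}$ and $2\tau^{-2}$. If $R=P^{-1}$ exists, we say that there is a *link* from a cell $\Delta$ to a cell $\Delta'$ when

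$$\|1_{\Delta'}R1_\Delta\|\ge\tau^{-10d}.$$

**Theorem 3.1.** *There is an integer $J$ with the following property. For every $K$ there is $\tau_0(K)$ such that, if $\tau\ge\tau_0(K)$ and $\|R\|\le\tau^K$, then every cell can be reached from every other cell by at most $J$ links.*

It is essential that $J$ does not depend on $K$. Below, the constants $C,c>0$ are independent of $K$, and $\tau\ge\tau_0(K)$ is understood. Constants in terms $O(\tau^{-M})$ may depend on $M$.

We begin with two estimates which do not involve $R$. Let $\chi=\chi(D/\tau)$, $D=-i\nabla$, where $\chi\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ on a sufficiently large ball. Put $\|u\|_P^2=\|u\|^2+\|Pu\|^2$.

**Lemma 3.2.** *On $\mathbb T^d$ or $\mathbb R^d$, for every $M$ there are operators $Q,Q'$, with $\tau Q$ and $\tau Q'$ bounded in $\operatorname{Op}S^0_{1,0}$, such that in the $L^2$ operator norm*

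$$PQ=1-\chi+O(\tau^{-M}),\qquad Q'P=1-\chi+O(\tau^{-M}). \tag{3.1}$$

*Moreover,*

$$\|(1-\chi)u\|\le C\tau^{-1}\|u\|_P,\qquad \sup|\chi u|\le C\tau^{(d-1)/2}\|u\|_P. \tag{3.2}$$

*Proof.* Put $p=i(\tau-A(x,\xi))$ and $\mathcal L=b-\sum A_j\partial_{x_j}$. The orthogonal projection $\pi_0(x,\xi)$ onto $\ker A(x,\xi)$ is smooth for $\xi\neq0$. For $|\xi|\ge C\tau$, the matrix $p^{-1}$ is the sum of $(i\tau)^{-1}\pi_0$ and a symbol of order $-1$. Thus $\tau p^{-1}$ is bounded in $S^0_{1,0}$ there.

Set $Q_0=p^{-1}(1-\chi(\xi/\tau))$ and $Q_{j+1}=-p^{-1}\mathcal LQ_j$. The operator $Q$ with symbol $Q_0+\dots+Q_{M-1}$ satisfies the first identity. Applying this to $-P^*$ and taking adjoints gives the second identity, and hence the first estimate in (3.2).

For the last estimate we may localize and work on $\mathbb R^d$, with $\|u\|_P=1$. Split $\chi u$ into finitely many pieces $v=\chi_\nu(D/\tau)u$, each with spectrum in a ball $|\xi/\tau-\xi_\nu|\le\epsilon$. Commuting gives $\|v\|_P\le C$ and $\|\nabla Pv\|\le C\tau$. Thus $Pv$ and $v$ are $O(\tau^{1/2})$ in $L^2(H)$ for every hyperplane $H$.

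Let $H$ range over a family of parallel hyperplanes orthogonal to $\xi_\nu$, and put $S=\sup_H\|v\|_{L^2(H)}$. Integration of $\operatorname{Re}\langle Pv,v\rangle$ over a half-space gives

$$\Big|\int_H\langle A(x,\xi_\nu)v,v\rangle\Big|\le C.$$

The function $(D/\tau-\xi_\nu)v$ is the convolution of $v$ with a kernel of $L^1$ norm $O(\epsilon)$. The definition of $P$ therefore gives

$$\|(1-A(x,\xi_\nu))v\|_{L^2(H)}\le C_0\epsilon S+C\tau^{-1/2},$$

with $C_0$ independent of $\epsilon$. Hence $S^2\le C+C_0\epsilon S^2+CS$, and $S\le C$ for small $\epsilon$. Bernstein's inequality on $H$ completes the proof. ∎

A *level function* for $P$ is an integer valued function $\psi$, constant on cells, which increases by at most $1$ along each link. There are $O(\tau^{2d})$ cells, so

$$\|1_{\{\psi>t+1\}}R\,1_{\{\psi\le t\}}\|\le C\tau^{-8d}. \tag{3.3}$$

Also, $-\psi$ is a level function for $-P^*$. We refer to this as *duality*.

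It suffices to show that every level function has oscillation at most $J$. Theorem 3.1 then follows by taking for $\psi$ the number of links needed to reach a cell from a given one, truncated at $J+1$.

We denote balls by $\mathbb B(x,r)$. The first step shows that, near a point where $\psi$ is low, it is low on most of some ball.

**Lemma 3.3.** *Let $0<\gamma\le1/10$ and $\beta=\gamma\theta/10$, and let $k_0>1+2d/\beta$ be an integer. Let $\tau^{-7/10}\le\ell\le\tau^{-1/2}$ and $r=\ell\tau^{-\gamma}$. For every $y$ there is $x$, with $|x-y|\le2\ell$, such that $\psi\le\psi(y)+k_0$ on more than a fraction $1-\tau^{-\beta}$ of $\mathbb B(x,r)$.*

*Proof.* Suppose not, and put

$$G_k=\{\psi\le\psi(y)+k\}\cap\mathbb B(y,k\ell/k_0),\qquad1\le k\le k_0.$$

We show that $|G_k|\le\tau^{-\beta}|G_{k+1}|$ for $k<k_0$. This is impossible, since $G_1$ contains a cell and $|G_{k_0}|\le1$.

Write $G=G_k$, $E=G_{k+1}$, and

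$$\alpha=\tau^{-\beta},\qquad w=\ell^{-1}\log^2\tau,\qquad W=w\tau^{3\beta}.$$

Then $1\le\tau\ell\le w$ and $W\le\tau/2$.

*Localization.* Let $\rho(x)$ be the distance to $\mathbb B(y,k\ell/k_0)$ divided by $\ell/k_0$. With $\Lambda=(K+8d)\log\tau$, define

$$\zeta=\frac{(e^{-\Lambda\rho}-e^{-\Lambda})_+}{1-e^{-\Lambda}},\qquad Tf=\zeta Rf\quad(f\in L^2(G)).$$

We have $|\nabla\zeta|\le k_0\Lambda\ell^{-1}(\zeta+2e^{-\Lambda})$. Using $\|R\|\le\tau^K$ and (3.3), we obtain

$$(P-Z)Tf=f+O(\tau^{-7d})\|f\|,\qquad\|1_{E^c}T\|\le C\tau^{-8d}, \tag{3.4}$$

where $Z$ is a matrix function with $|Z|\le w$. All terms are supported in $\mathbb B(y,\ell)$, so we regard them as functions on $\mathbb R^d$.

*A bound for $T$.* Let $P_0=i\tau-\sum A_j(y)\partial_j$, and use the projections of Section 2 at $y$. We have

$$(P_0-P)u=\sum\partial_j\big((A_j(x)-A_j(y))u\big)+O(1)u. \tag{3.5}$$

For $u$ supported in $\mathbb B(y,\ell)$, (3.2) and (3.5) give

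$$\|(1-\Pi_W)u\|\le\|(1-\chi)u\|+W^{-1}\|\chi P_0u\|\le CW^{-1}(\|Pu\|+w\|u\|).$$

By our supposition, Lemma 2.2 applies to $E$ with the window $W$. Let $Y\subset L^2(G)$ be the inverse image under $T$ of the subspace it provides. Then

$$\operatorname{codim}Y\le C\alpha^{-2}(Wr)^\theta W\tau^{d-1}|E|.$$

For $f\in Y$, Lemma 2.2 and (3.4) give $\alpha W\|Tf\|\le C(\|f\|+w\|Tf\|)$. Since $\alpha W=w\tau^{2\beta}$, it follows that

$$\|T|_Y\|\le C/(\alpha W). \tag{3.6}$$

*Comparison of measures.* By (2.2) and (3.5), every measurable $E'\subset\mathbb B(y,\ell)$ satisfies

$$\|\Pi_w(P-Z)1_{E'}\|_{HS}^2\le Cw^3\tau^{d-1}|E'|.$$

Now use $\|\Pi_w1_G\|_{HS}^2\le\operatorname{codim}Y+\|\Pi_w|_Y\|_{HS}^2$. In the last term substitute (3.4), split $T=1_ET+1_{E^c}T$, and apply (3.6). After division by $w\tau^{d-1}$,

$$|G|\le C\Big(\alpha^{-2}\frac Ww(Wr)^\theta+\frac{w^2}{\alpha^2W^2}\Big)|E|+C\tau^{-14d}.$$

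The bracket is $O(\tau^{-2\beta}\log^2\tau)$, and $|E|\ge\tau^{-2d}$. Thus $|G|\le\tau^{-\beta}|E|$. ∎

We say that $H(r,\ell)$ holds if, for all our operators, all level functions and all $y$, there is a ball $\mathbb B(x,r)$ with $|x-y|\le\ell$ on which $\psi\le\psi(y)+C$ everywhere.

**Lemma 3.4.** *$H(\frac12\tau^{-3/5},2\tau^{-1/2})$ holds.*

*Proof.* Use Lemma 3.3 with $\ell=\tau^{-1/2}$ and $\gamma=1/10$. It gives a ball $\mathbb B(x,r)$, $r=\tau^{-3/5}$, on which $\psi\le t=\psi(y)+k_0$ outside a fraction $\tau^{-\beta}$.

Let $z\in\mathbb B(x,r/2)$. Apply the dual of Lemma 3.3 at $z$, with $\ell'=r/6$ and $\gamma'=\beta/(2d)$. It shows that $\psi\ge\psi(z)-k_0'$ on a fraction at least $c\tau^{-\beta/2}$ of $\mathbb B(x,r)$. The two sets intersect, so $\psi(z)\le t+k_0'$. ∎

To enlarge these balls we use geometrical optics [14]. Fix $y_0$, take $\mu$ and $\xi_0$ from Lemma 2.3, and rotate the local coordinates so that $v_0=\partial_\xi\mu(y_0,\xi_0)$ points along the $x_1$-axis. A *ray* is the projection of a trajectory of the Hamiltonian $\mu$ on $\{\mu=1\}$ near $(y_0,\xi_0)$.

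The Gauss map of $\{\mu(y_0,\cdot)=1\}$ is a local diffeomorphism at $\xi_0$. By the implicit function theorem, there are a neighborhood $U$ of $y_0$ and a narrow open convex cone $\mathcal C\ni v_0$ such that any $x,x'\in U$ with $x'-x\in\mathcal C$ are joined by a ray. Parametrized by $[0,1]$, this ray depends continuously on its endpoints and differs from the straight segment by $O(|x-x'|^2)$.

For $\eta\in\mathbb R^{d-1}$ near the last $d-1$ components of $\xi_0$, solve $\mu(x,\nabla\varphi_\eta)=1$ near $y_0$. Prescribe $\varphi_\eta=(x_2,\dots,x_d)\cdot\eta$ on the hyperplane $x_1=(y_0)_1$. If $U$ and $\mathcal C$ are small, each of our rays is an integral curve of $X=\partial_\xi\mu(x,\nabla\varphi_\eta)\cdot\nabla$ for some $\eta$. Moreover, $|\nabla\varphi_\eta-\nabla\varphi_{\eta'}|\ge c|\eta-\eta'|$.

**Lemma 3.5.** *Let $x,x'$ be joined by a ray. Suppose that $|x-x'|\le Ch$ and $r\le h\le C\tau^{9/10}r^2$, with $h$ small. If $\psi\le t$ on $\mathbb B(x,r)\cup\mathbb B(x',r)$, then $\psi\le t+1$ on the $cr$-neighborhood of the ray.*

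*Proof.* Let $\pi$ be the eigenprojection for $\mu$ at $(x,\nabla\varphi_\eta)$. The ansatz $e^{i\tau\varphi_\eta}\sum\tau^{-j}a_j$ leads to

$$a_0=\pi a_0,\qquad i(1-A(x,\nabla\varphi_\eta))a_{j+1}+\mathcal La_j=0.$$

Since $\pi A_j\pi=(\partial_{\xi_j}\mu)\pi$, the operator $\pi\mathcal L\pi$ equals $-X$ plus terms of order zero on the range of $\pi$. Thus $(1-\pi)a_{j+1}$ is determined algebraically, and $\pi a_j$ is determined by the transport equation $\pi\mathcal La_j=0$.

On the transversal hyperplane through $x$, let $a_0$ be a bump of height one whose width is a small multiple of $r$, and let $\pi a_j=0$ for $j\geq1$. Each step costs at most two derivatives and one integration over a length $O(h)$. Hence

$$\partial^\nu a_j=O\big(r^{-|\nu|}(h/r^2)^j\big).$$

Since $h/(\tau r^2)\le C\tau^{-1/10}$, a finite sum solves the equation to any prescribed order. Cut it off in $x_1$ just beyond the two endpoints. The resulting function $u$ satisfies $|u|\ge c$ within $2cr$ of the ray, and

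$$Pu=g+g'+O(\tau^{-M}). \tag{3.7}$$

Here $g,g'=O(1/r)$ are supported in $\mathbb B(x,r)$ and $\mathbb B(x',r)$, respectively.

For large $M$, (3.3) gives $\|1_{\{\psi>t+1\}}u\|\le C\tau^{1-8d}$. On every cell meeting the $cr$-neighborhood of the ray, the norm of $u$ is at least $c\tau^{-d}$. Such a cell must lie in $\{\psi\le t+1\}$. ∎

Choose affinely independent points $p_0,\dots,p_d$ with barycenter $0$ and $p_j-p_i\in\mathcal C$ for $i<j$. For $y$ near $y_0$, put

$$\mathbb B_j=\mathbb B(y+hp_j,\kappa h),\qquad h\le h_0,$$

where $\kappa$ and $h_0$ are small constants. Finitely many choices of $y_0$ cover all $y\in\mathbb T^d$, with common $\kappa$ and $h_0$.

**Lemma 3.6.** *Suppose that $H(r,\ell)$ holds, that $r\le\ell\le\kappa h$, and that $h\le\min(h_0,C\tau^{9/10}r^2)$. Let $z\in\mathbb B(y,\kappa h)$. Then $\psi\ge\psi(z)-C$ throughout one of the $\mathbb B_j$, and $\psi\le\psi(z)+C$ throughout one of them.*

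*Proof.* By duality it is enough to prove the first statement. Let $t=\max_j\min_{\mathbb B_j}\psi$. By $H(r,\ell)$ there are points $x_j\in\mathbb B(y+hp_j,2\kappa h)$ such that $\psi\le t+C$ on $\mathbb B(x_j,r)$.

Define a map $\Phi$ on the simplex with vertices $p_j$ inductively. Send $p_j$ to $x_j$. For $p$ in the convex hull of $p_0,\dots,p_{j-1}$, send the segment from $p$ to $p_j$ onto the ray from $\Phi(p)$ to $x_j$. For small $\kappa$ and $h_0$, this defines a continuous map with

$$|\Phi(p)-y-hp|\le C(\kappa h+h^2).$$

Its image contains $z$ by Brouwer's theorem. Applying Lemma 3.5 at each of the $d$ stages gives $\psi(z)\le t+C+d$. ∎

Lemmas 3.4 and 3.6, with $h=\tau^{-3/10}$, yield $H(\kappa\tau^{-3/10},C\tau^{-3/10})$. We can therefore apply Lemma 3.6 again with $h=h_0$. From now on the balls $\mathbb B_j$ have this fixed size.

**Lemma 3.7.** *If $\psi\le t$ on $\mathbb B_i$ and $\psi>t$ on $\mathbb B_j$, where $t$ is an integer, then $|\{\psi=t+1\}|\ge c$.*

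*Proof.* For real $\sigma$ with $|\sigma|$ large, $R_\sigma=(P+\sigma)^{-1}$ exists and has norm at most $2/|\sigma|$. We first find a bounded $\sigma$ and a subspace $\mathcal F\subset L^2(\mathbb B_i)$ such that

$$\dim\mathcal F\ge c\tau^{d-1},\qquad\|1_{\mathbb B_j}R_\sigma f\|\ge c\|f\|\quad(f\in\mathcal F). \tag{3.8}$$

Use the construction (3.7) for $P+\sigma$, with a fixed small $r$, along the ray joining the centers of the two balls. Do this for all $\eta$ in a fixed small neighborhood of the value belonging to that ray. We obtain $u_\eta,g_\eta,g'_\eta$, with $g_\eta$ supported in $\mathbb B_i$ and $g_\eta'$ in $\mathbb B_j$.

The transport equation gives $X|a_0|^2=2(\sigma+O(1))|a_0|^2$. Choose the sign of $\sigma$ so that $|a_0|$ decreases from $\mathbb B_i$ towards $\mathbb B_j$. Let $\zeta\in C_c^\infty(\mathbb B_j)$, $0\le\zeta\le1$, equal $1$ on the ball of half the radius. The cutoff producing $g'_\eta$ lies beyond the center of $\mathbb B_j$. Hence, for large $\tau$,

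$$\|g'_\eta\|\le C_1\|\zeta u_\eta\|,$$

with $C_1$ independent of $\sigma$. Fix $\sigma$ so that $\|R_\sigma\|\le1/(8C_1)$.

Restrict $\eta$ to a lattice of spacing $N/\tau$. By nonstationary phase, the off-diagonal entries of the Gram matrices of $(\zeta u_\eta)$, $(g_\eta)$ and $(g'_\eta)$ are $O((\tau|\eta-\eta'|)^{-d})$. Their row sums are $O(N^{-d})$. Fix $N$ large. Linear combinations $u,g,g'$ with a common coefficient vector $z$ then satisfy

$$\|\zeta u\|\ge c|z|,\qquad\|g\|\le C|z|,\qquad\|g'\|\le2C_1\|\zeta u\|.$$

Since $R_\sigma g=u-R_\sigma g'+o(1)|z|$, the span of the $g_\eta$ has the properties (3.8).

Now put $G=\{\psi\le t\}$ and $E=\{\psi=t+1\}$. By (3.2), the map $u\mapsto1_E\chi u$, from the Hilbert space with norm $\|\cdot\|_P$ to $L^2$, has squared Hilbert–Schmidt norm at most $C\tau^{d-1}|E|$. Given $\epsilon>0$, there is thus a closed subspace of codimension at most $C\epsilon^{-2}\tau^{d-1}|E|$ on which $\|1_Eu\|\le\epsilon\|u\|_P$. Let $Y\subset L^2(G)$ be its inverse image under $R$.

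By (3.1), $R$ is the sum of an operator of finite rank and one of norm $o(1)$. Hence

$$T=1+\sigma1_GR1_G$$

is Fredholm of index zero on $L^2(G)$. For $g\in Y$, put $u=Rg$ and $f=Tg$. Then, using (3.3),

$$(P+\sigma)u=f+\sigma1_{G^c}u,\qquad g=f-\sigma1_Gu,\qquad\|1_{G^c}u\|\le2\epsilon(\|u\|+\|g\|).$$

For small $\epsilon$ these relations imply

$$\|u\|+\|g\|\le C\|f\|,\qquad\|1_{G^c}R_\sigma f\|\le C\epsilon\|f\|.$$

The first inequality shows that $T$ is injective on $Y$. Since its index is zero, $TY$ has the same codimension as $Y$. For a fixed small $\epsilon$, the second inequality and (3.8) show that $TY\cap\mathcal F=0$. Therefore $c\tau^{d-1}\le C\epsilon^{-2}\tau^{d-1}|E|$. ∎

*Proof of Theorem 3.1.* Let $z,z'\in\mathbb B(y,\kappa h_0)$. By Lemma 3.6, the hypothesis of Lemma 3.7 holds for every integer $t$ with $\psi(z)+C\le t<\psi(z')-C$. The sets $\{\psi=t+1\}$ are disjoint, so the number of these integers is bounded. Thus $\psi$ has bounded oscillation on $\mathbb B(y,\kappa h_0)$. A fixed finite family of such balls covers the connected torus, and the theorem follows. ∎

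## 4. Eigenvalues and linear stability

Fix a bounded interval $I$. Let $J$ be the integer of Theorem 3.1 for the operators $P=\sigma+i\tau-L$, $\sigma\in I$.

**Theorem 4.1.** *Let $K>2d+10dJ+2k(J+1)$. Suppose that $\lambda_\nu=\sigma_\nu+i\tau_\nu$, with $\sigma_\nu\in I$ and $\tau_\nu\to\infty$, and that*
$$\|(\lambda_\nu-L)^{-1}\|=\tau_\nu^K.$$
*Then, along a subsequence, there are smooth complex matrix functions $V_\nu\to0$ in $C^k$ such that $\lambda_\nu$ is an eigenvalue of $L+V_\nu$.*

*Proof.* We omit $\nu$ and pass to subsequences freely. Some pair of cells satisfies $\|1_{\Delta'}R1_\Delta\|\ge c\tau^{K-2d}$. By Theorem 3.1 we can return from $\Delta'$ to $\Delta$ in at most $J$ links. This gives a closed walk of length at most $J+1$, along which the product of the block norms is at least $c\tau^{K-2d-10dJ}$.

*Separating the cells.* Let $z_i$ be the centers of these cells. We may assume that the numbers $-\log|z_i-z_j|/\log\tau$ converge in $[0,\infty]$. Choose $a\in(1,2)$ different from all the limits, and put $\rho=\tau^{-a}$. Group together those cells for which the limit exceeds $a$. Each group lies in a ball $\mathbb B_\alpha$ of radius $\rho$. For some $\epsilon>0$, different balls are at distance at least $\rho\tau^\epsilon$.

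*Balancing the blocks.* The matrix $r_{\alpha\beta}=\|1_{\mathbb B_\alpha}R1_{\mathbb B_\beta}\|$ is irreducible. Let $\Theta$ be its Perron root and $v$ a positive eigenvector. Multiplying the inequalities $r_{\alpha\beta}v_\beta\le\Theta v_\alpha$ along the closed walk gives

$$\Theta/\tau^{2k}\to\infty. \tag{4.1}$$

The same inequalities, with $\Theta\le(J+1)\tau^K$, bound all ratios $v_\alpha/v_\beta$ by a fixed power of $\tau$. Define an operator $\hat R$ on $\bigoplus L^2(\mathbb B_\alpha)$ by

$$\hat R_{\alpha\beta}=\frac{v_\beta}{\Theta v_\alpha}1_{\mathbb B_\alpha}R1_{\mathbb B_\beta}.$$

Then $\sum_\beta\|\hat R_{\alpha\beta}\|=1$ for every $\alpha$.

*A limit of finite rank.* From (3.1),

$$R=\chi R\chi+(Q+Q'\chi)+O(\tau^{K-M}).$$

The derivatives of order $N$ of the kernel of $\chi R\chi$ are $O(\tau^{K+d+N})$. The operator $Q+Q'\chi$ is uniformly bounded, and the derivatives of order $N$ of its kernel are $O(|x-y|^{-d-N})$ off the diagonal.

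Apply Taylor's formula to the first kernel on all pairs of balls, and to the second on pairs of distinct balls. Each additional order gains a fixed power of $\tau$. The diagonal blocks of $Q+Q'\chi$ contribute only $O(1/\Theta)$ to $\hat R$. Thus, up to $o(1)$ in norm, all blocks of $\hat R$ have polynomial kernels of a fixed degree.

Rescale the balls unitarily to unit size. Along a subsequence, $\hat R$ converges in norm to an operator $R_\infty$ with polynomial kernels. The norms of its blocks still have row sums $1$.

*Creating an eigenvalue.* The directed graph of nonzero blocks of $R_\infty$ contains a cycle. Take a shortest one. Choose one interior point in each of its balls, or two distinct points if the cycle is a loop. Call the points $x_1,\dots,x_l$. For a generic choice, all the matrices $M_i=R_\infty(x_i,x_{i+1})$, with $x_{l+1}=x_1$, are nonzero.

Let $W=\sum t_iW_i\delta_{x_i}$, with constant matrices $W_i$. A shortest cycle has no chords. Therefore the coefficient of $t_1\cdots t_l$ in $\operatorname{tr}(R_\infty W)^l$ is

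$$l\operatorname{tr}(W_1M_1\cdots W_lM_l).$$

This is nonzero for suitable matrix units $W_i$. Choose the $t_i$ so that the trace is nonzero, and replace the point masses by narrow smooth bumps. We obtain a fixed smooth $W$, compactly supported in the unit balls, such that $R_\infty W$ has a nonzero eigenvalue.

This isolated eigenvalue persists for $\hat RW$. Multiplication by $W$ commutes with the factors $v_\alpha$. Let $W_\rho$ be $W$ scaled back to the balls $\mathbb B_\alpha$ and extended by zero. Then $RW_\rho$ has an eigenvalue $\vartheta$ with $|\vartheta|\ge c\Theta$. Hence $\lambda$ is an eigenvalue of $L+W_\rho/\vartheta$. By (4.1),

$$\|W_\rho/\vartheta\|_{C^k}=O(\tau^{2k}/\Theta)\to0.\qquad∎$$

**Theorem 4.2.** *Suppose that the eigenvalue condition holds robustly with gap $\delta$, and let $0<\delta'<\delta$. There are an integer $K$ and a constant $C$ such that*

$$\|(\lambda-L)^{-1}\|\le C(1+|\lambda|)^K\quad(\operatorname{Re}\lambda\ge-\delta'),\qquad\|e^{tL}f\|\le Ce^{-\delta't}\|f\|_{K+2}.$$

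*Proof.* We first pass from real to complex perturbations. Take $k,\varepsilon$ from Definition 1.1. Choose $\sigma_0\ge1$ so that $\|(\lambda-L-V)^{-1}\|\le1$ whenever $\operatorname{Re}\lambda\ge\sigma_0$ and $\|V\|_\infty\le\varepsilon$. For real $V_1,V_2$ of $C^k$ norm at most $\varepsilon/2$, and for $|z|<1$, put

$$g(z)=-\log\operatorname{dist}\big(\sigma_0+i\tau,\ \operatorname{spec}(L+V_1+zV_2)\big).$$

This is the logarithm of the spectral radius of the resolvent at $\sigma_0+i\tau$. For a holomorphic family of bounded operators, the logarithm of the spectral radius is subharmonic [15].

We have $g\le0$ on the disc, and $g\le-\log(\sigma_0+\delta)$ on its real diameter. The two constants theorem in each half-disc gives $g(z)<-\log(\sigma_0+\delta')$ for small $|z|$, uniformly in $\tau,V_1,V_2$. Thus $L+V$ has no spectrum in $\operatorname{Re}\lambda\ge-\delta'$, for all complex $V$ that are small in $C^k$.

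Take $I=[-\delta',\sigma_0]$ and an integer $K$ as in Theorem 4.1. Suppose that the resolvent norm exceeded $\tau^K$ somewhere on $I+i\tau$ for arbitrarily large $\tau$. By continuity it would also equal $\tau^K$ somewhere on these segments, and Theorem 4.1 would give a contradiction. Negative $\tau$ are covered by complex conjugation, and bounded $\tau$ by compactness. This proves the first estimate.

For $\lambda_1=\sigma_0+1$ and smooth $f$, Laplace inversion gives

$$e^{tL}f=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\sigma_0}\frac{e^{\lambda t}}{(\lambda_1-\lambda)^{K+2}}(\lambda-L)^{-1}(\lambda_1-L)^{K+2}f\,d\lambda .$$

Moving the contour to $\operatorname{Re}\lambda=-\delta'$ proves the second estimate. ∎

For the converse we must account for the essential spectrum produced by $\ker A(x,\xi)$.

**Theorem 4.3.** *The function $s(B)$ is lower semicontinuous. If $\|e^{tL}f\|\le Ce^{-\delta t}\|f\|_m$ for all smooth $f$ and $t\ge0$, then $s(B)\le-\delta$.*

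*Proof.* Differentiating $A\pi_0=0$ gives

$$\pi_0A_j\pi_0=0,\qquad\pi_0(\partial_{x_j}A)\pi_0=0. \tag{4.2}$$

Fix a unit vector $\omega$. By (4.2), functions $a=\pi_0(x,\omega)a$ satisfy $\pi_0La=b_0a$, where

$$b_0(x,\omega)=\pi_0\Big(B+\sum A_j\partial_{x_j}\pi_0\Big)\Big|_{\ker A(x,\omega)}.$$

Let $\gamma(B)$ be the largest real part of an eigenvalue of any $b_0(x,\omega)$. It is continuous in $B$. If $A$ is invertible, put $\gamma=-\infty$ and omit the two oscillatory constructions below.

The operator $\pi_0(x,D)L$ has order zero. Testing it on $e^{i\kappa\omega\cdot x}a$ shows that its principal symbol equals $b_0$ on $\ker A$. For $\operatorname{Re}\lambda>\gamma$, the system

$$u\mapsto\big(\langle D\rangle^{-1}(\lambda-L)u,\ \pi_0(x,D)(\lambda-L)u\big)$$

therefore has an injective symbol of order zero. Hence $\|u\|\le C(\|(\lambda-L)u\|+\|u\|_{-1})$, and $\lambda-L$ is semi-Fredholm. It is invertible for large real $\lambda$. By constancy of the index and the analytic Fredholm theorem, the spectrum in $\operatorname{Re}\lambda>\gamma$ consists of isolated eigenvalues of finite multiplicity.

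Choose an eigenvalue $\lambda_0$ of some $b_0(x_0,\omega)$ with real part $\gamma$. Take $a_0=\pi_0a_0$ concentrated near $x_0$ and close in direction to an eigenvector. Solve $iAa_1=(1-\pi_0)(\lambda_0-L)a_0$. Then

$$(\lambda_0-L)\big(e^{i\kappa\omega\cdot x}(a_0+\kappa^{-1}a_1)\big)=e^{i\kappa\omega\cdot x}(\lambda_0-b_0)a_0+O(\kappa^{-1}).$$

So $\lambda_0$ belongs to the spectrum, and $s\ge\gamma$. Since $\gamma$ is continuous and isolated eigenvalues persist under small perturbations, $s$ is lower semicontinuous.

Now assume the decay estimate. Construct an approximate solution $e^{i\kappa\omega\cdot x}\sum_{j\le M}\kappa^{-j}a_j(x,t)$, supported near $x_0$, from

$$(\partial_t-L)a_j=iAa_{j+1},\qquad a_0=e^{tb_0}a_0(\cdot,0).$$

Here $a_0(x_0,0)$ is a unit eigenvector for $\lambda_0$. The components $(1-\pi_0)a_j$ are determined algebraically, and the components $\pi_0a_j$ by ordinary differential equations with matrix $b_0$. For each $\epsilon>0$, all derivatives of the $a_j$ are $O(e^{(\gamma+\epsilon)t})$. Since $|a_0(x_0,t)|=e^{\gamma t}$, this also gives $\|a_0(t)\|\ge ce^{(\gamma-d\epsilon)t}$.

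Fix $T$, take $\epsilon<1/((d+1)T)$ and $M$ large, and put $t=T\log\kappa$. As $\kappa\to\infty$, the leading term dominates both the other terms and the error, which is $O(\kappa^{-M}e^{Ct})$. The initial $H^m$ norm is $O(\kappa^m)$, so the decay estimate gives $(\gamma+\delta)T\le m+1$. Since $T$ is arbitrary, $\gamma\le-\delta$.

The resolvent is therefore meromorphic in $\operatorname{Re}\lambda>-\delta$. Applied to smooth functions it is holomorphic there, being the Laplace transform of $e^{tL}f$. By density it has no poles. ∎

## 5. Nonlinear systems

The decay estimate of Theorem 4.2 loses derivatives. We recover them from a bound for high norms whose growth rate is independent of their order. We use the standard local theory [16]: a smooth solution of (1.1) continues as long as its $C^1$ norm stays small.

**Theorem 5.1.** *There is $\Gamma$ with the following property. For each integer $m\ge1$ there are $\eta_m,C_m>0$ such that a smooth solution satisfies*
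$$\|u(t)\|_m\le C_me^{\Gamma t}\|f\|_m$$
*for as long as $\|u\|_{C^1}\le\eta_m$.*

*Proof.* Let $\nabla^l$ be the full tensor of derivatives of order $l$. We first show that

$$2\operatorname{Re}(\nabla^lLv,\nabla^lv)\le C_0\|\nabla^lv\|^2+C_l\big(\|Lv\|_{l-1}+\|v\|_{l-1}\big)\|v\|_l, \tag{5.1}$$

where $C_0$ is independent of $l$ and the last term is absent for $l=0$.

By Parseval's identity we may replace $\nabla^l$ by $|D|^l$. The first term on the right comes from $L+L^*$. The principal symbol of $[|D|^l,L]$ is $|\xi|^l$ times a linear combination of the matrices $\partial_{x_j}A(x,\omega)$, where $\omega=\xi/|\xi|$. By (4.2), that combination has the form $c_1A(x,\omega)+A(x,\omega)c_2$, with smooth $c_1,c_2$. Finally,

$$\big\|A(x,D/|D|)\,|D|^lv\big\|\le C_l(\|Lv\|_{l-1}+\|v\|_{l-1}).$$

Letting the factor $A$ act on the appropriate side of the scalar product proves (5.1).

Suppose that $\|u\|_{C^1}\le\eta$. For $0\le j\le m$, put

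$$v_j=\partial_t^ju,\qquad w_j=\nabla^{m-j}v_j,\qquad E_j=(\mathcal A_0w_j,w_j).$$

Differentiating (1.1) gives

$$\mathcal A_0\partial_tw_j=\nabla^{m-j}Lv_j+\sum_{i=1}^d\big(\mathcal A_i(x,u)-A_i(x)\big)\partial_iw_j+g_j .$$

Use the equation to express time derivatives through space derivatives. Each term of $g_j$ is then a bounded function times at least two factors $\nabla^iu$, each of order at most $m$, with total order at most $m+1$. The Gagliardo–Nirenberg inequalities give $\|g_j\|\le C_m\eta\|u\|_m$. In the same way $\|v_j\|_{m-j}\le C_m\|u\|_m$ and, for $j<m$,

$$\|v_{j+1}-Lv_j\|_{m-j-1}\le C_m\eta\|u\|_m,\qquad\|v_j\|_{m-j-1}\le C_m\|u\|_{m-1}.$$

Integration by parts and (5.1) now yield

$$E_j'\le\Gamma_0E_j+C_m\big(E_{j+1}+\|u\|_{m-1}^2+\eta\|u\|_m^2\big),\qquad E_{m+1}=0,$$

with $\Gamma_0$ independent of $m$.

Let $E=\sum_j N^jE_j+N'(\mathcal A_0u,u)$, which is equivalent to $\|u\|_m^2$. Choose $N\ge C_m$ to absorb the terms $E_{j+1}$. Next use $\|u\|_{m-1}^2\le\epsilon E_0+C_\epsilon\|u\|^2$ and choose $N'$ large. Finally choose $\eta$ small. We obtain $E'\le2\Gamma E$, with $\Gamma$ independent of $m$. ∎

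*Proof of the Main theorem.* Write (1.1) as $u_t=Lu+\mathcal N(u)$, where $\mathcal N$ is at least quadratic in $(u,\nabla u)$.

(a) Let $u^\epsilon$ be the solution with data $\epsilon f$. Stability gives $\|\mathcal N(u^\epsilon)\|=O(\epsilon^2)$. By Duhamel's formula, $u^\epsilon(t)/\epsilon\to e^{tL}f$ in $L^2$. Thus $\|e^{tL}f\|\le Ce^{-\delta t}\|f\|_m$, and Theorem 4.3 applies.

(b) Take $0<\delta'<\delta$ and $K$ from Theorem 4.2, and put $p=K+d+3$. For small $\|u\|_p$ we have $\|\mathcal N(u)\|_{K+2}\le C\|u\|_p^2$. Choose $m>p$ so large that

$$\delta''=\delta'-\frac pm(\delta'+\Gamma)>\frac{\delta'}2 .$$

Choose $C_1\ge1$ with $\|e^{tL}f\|\le C_1e^{-\delta't}\|f\|_m$. Consider a time interval, starting at $0$, on which

$$\|u(t)\|\le2C_1e^{-\delta't}\|f\|_m,\qquad\|u(t)\|_{C^1}\le\eta_m. \tag{5.2}$$

Interpolation with Theorem 5.1 gives

$$\|u(t)\|_{C^1}\le C\|u(t)\|_p\le Ce^{-\delta''t}\|f\|_m. \tag{5.3}$$

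Since $2\delta''>\delta'$, Duhamel's formula and Theorem 4.2 give

$$\|u(t)\|\le\big(C_1+C\|f\|_m\big)e^{-\delta't}\|f\|_m.$$

For small $\|f\|_m$, both bounds in (5.2) are strictly improved. The solution therefore exists and satisfies (5.3) for all $t\ge0$. The rate $\delta''$ can be made as close to $\delta$ as we wish.

(c) Let $\mathcal S$ be the set of $B$ for which the eigenvalue condition holds robustly, and let $\mathcal U=\{B:s(B)>0\}$. The first set is open by definition, and the second by Theorem 4.3. If $B\notin\overline{\mathcal U}$, then $s\le0$ on a neighborhood of $B$, so $B-\delta I\in\mathcal S$ for every $\delta>0$. Hence $\mathcal O=\mathcal S\cup\mathcal U$ is dense. On $\mathcal S$ the eigenvalue condition holds, and the system is stable by (b). On $\mathcal U$ the condition fails, and the system is not stable by (a). ∎

## Appendix

We give two examples which mark the limits of the Main theorem.

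**Example A.1.** *The exceptional set can be nonempty.* This is a first order version of Renardy's example [7]. On $\mathbb T^2$, with $u\in\mathbb C^2=\mathbb R^4$, let

$$L=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_1+\begin{pmatrix}0&1\\1&0\end{pmatrix}\partial_2+e^{ix_2}-\frac12 .$$

Assumptions 1.1 and 1.2 hold. For $\operatorname{Re}\lambda>-1/2$, let $R_0$ be the resolvent of this operator without the term $e^{ix_2}$. Its symbol tends to zero as $|\xi|\to\infty$, while multiplication by $e^{ix_2}$ shifts $\xi_2$ by one. Thus $R_0e^{ix_2}$ has spectral radius zero. The same argument applies to the conjugate operator, and $s(B)\le-1/2$.

On the other hand, put $a=\exp(t(e^{ix_2}-\frac12))$. The function

$$e^{i\kappa(x_1+t)}\Big(a,\ \frac{\partial_2a}{2i\kappa}\Big),\qquad\kappa\in\mathbb N,$$

solves $u_t=Lu$ up to $O(\kappa^{-1}(1+t)^2e^{t/2})$. We have $\|e^{tL}\|\le e^{t/2}$ and $\|a\|\ge c(1+t)^{-1/4}e^{t/2}$. For large $\kappa$, the exact solution with the same data therefore has norm at least $e^{\kappa^{1/4}/3}$ at time $t=\kappa^{1/4}$. Its initial $H^m$ norm is $O(\kappa^m)$, so the system is not stable.

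**Example A.2.** *If the rank varies, a robust gap is not enough.* Consider

$$u_t=(\sin x_1+u)\partial_1u-\tfrac34u .$$

Here $\operatorname{Re}(Lu,u)\le-\frac14\|u\|^2$, so the eigenvalue condition holds robustly. Take $f=\epsilon\sin x_1$. Then $u=0$ on $x_1=0$, and $p=\partial_1u|_{x_1=0}$ satisfies

$$p'=\tfrac14p+p^2,\qquad p(0)=\epsilon .$$

For every $\epsilon>0$ the smooth solution breaks down in finite time.

## References

[1] H.-O. Kreiss, O. E. Ortiz and O. A. Reula, "Stability of quasi-linear hyperbolic dissipative systems", *J. Differential Equations* 142, pp. 78–96 (1998).

[2] G. Faye and L. M. Rodrigues, "Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws", arXiv:2207.12686.

[3] M. Sroczinski, "Global existence and asymptotic decay for small solutions of general quasilinear hyperbolic balance laws", arXiv:2510.09318.

[4] J. Prüss, "On the spectrum of $C_0$-semigroups", *Trans. Amer. Math. Soc.* 284, pp. 847–857 (1984).

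[5] H.-O. Kreiss and J. Lorenz, "Stability for time-dependent differential equations", *Acta Numerica* 7, pp. 203–285 (1998).

[6] H. Koch and D. Tataru, "On the spectrum of hyperbolic semigroups", *Comm. Partial Differential Equations* 20, pp. 901–937 (1995).

[7] M. Renardy, "On the linear stability of hyperbolic PDEs and viscoelastic flows", *Z. Angew. Math. Phys.* 45, pp. 854–865 (1994).

[8] M. Renardy, "Spectrally determined growth is generic", *Proc. Amer. Math. Soc.* 124, pp. 2451–2453 (1996).

[9] J. Sjöstrand, "Eigenvalue distribution for non-self-adjoint operators on compact manifolds with small multiplicative random perturbations", arXiv:0809.4182.

[10] S. M. Rump, "Ill-conditioned matrices are componentwise near to singularity", *SIAM Review* 41, pp. 102–112 (1999).

[11] Yu. A. Brudnyi and M. I. Ganzburg, "On an extremal problem for polynomials in $n$ variables", *Math. USSR Izvestiya* 7, pp. 345–356 (1973).

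[12] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, "Regularity of the moments of the solution of a transport equation", *J. Funct. Anal.* 76, pp. 110–125 (1988).

[13] P. Hartman and L. Nirenberg, "On spherical image maps whose Jacobians do not change sign", *Amer. J. Math.* 81, pp. 901–920 (1959).

[14] P. D. Lax, "Asymptotic solutions of oscillatory initial value problems", *Duke Math. J.* 24, pp. 627–646 (1957).

[15] E. Vesentini, "On the subharmonicity of the spectral radius", *Boll. Un. Mat. Ital.* (4) 1, pp. 427–429 (1968).

[16] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer (1984).
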